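# The isomorphism problem for Schubert varieties in partial flag varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify, up to isomorphism, the Schubert varieties in all complex Kac–Moody partial flag varieties. This solves a problem of Richmond and Slofstra. The Bruhat interval, labelled by Chevalley coefficients, is a complete invariant. Every Schubert variety has an essentially unique presentation of maximal rank, and its other presentations arise from this one by an explicit folding operation.

## 1. Introduction

### Previous results

Develin, Martin and Reiner [DMR] asked when two Schubert varieties are isomorphic. Richmond and Slofstra [RS] answered this for full flag varieties $G/B$ of Kac–Moody type, in terms of *Cartan equivalence*. They left the case of $G/P$ as an open problem, remarking that it was unclear whether a simple combinatorial solution exists.

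The following cases of that problem were known:

- a class of smooth Schubert varieties of type $A$ [DMR];
- Grassmannians [TX] and, more generally, cominuscule flag varieties [RTX];
- adjoint and coadjoint varieties [CLX];
- finite type, when the support contains at most one simple reflection of $P$ (Y. Chen [Ch]).

Chen also constructed isomorphisms from diagram automorphisms. He conjectured that isomorphic Schubert varieties with supports of equal size are Cartan equivalent. To our knowledge, the problem was open even for partial flag varieties of type $A$. We solve it for all generalized Cartan matrices and all parabolic subgroups.

### Definitions

Let $A$ be a generalized Cartan matrix on a finite set $S$, with simple roots $\alpha_s$, coroots $h_s$, and $\alpha_t(h_s)=A_{st}$. We identify $S$ with the simple reflections of the Weyl group $W$. For a weight $\mu$, write $\mu(s)=\mu(h_s)$, and put $n_{st}=-A_{st}$. Thus
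$$(s\mu)(t)=\mu(t)+n_{ts}\,\mu(s).$$

A **datum** $D=(A,\lambda,(i_1,\dots,i_\ell))$ consists of $A$, a dominant integral weight $\lambda$, and a word in $S$ such that
$$m_k:=\lambda_{k-1}(i_k)>0\quad(1\le k\le \ell),\qquad\text{where }\lambda_k=i_k\cdots i_1\lambda .$$
Equivalently, $i_\ell\cdots i_1$ is a reduced word for some $w\in W^J$, where $J=\{s:\lambda(s)=0\}$. The datum defines the Schubert variety $X(D)=\overline{BwP_J/P_J}$ with the ample line bundle $L(D)$ attached to $\lambda$.

Put $S_k=\{i_1,\dots,i_k\}$. The **rank** of $D$ is $|S_\ell|$. Call $D$ **standard** if $\lambda(s)\in\{0,1\}$ for all $s\in S_\ell$. Every Schubert variety comes from a standard datum.

Give $W\lambda\cong W^J$ the Bruhat order, with least element $\lambda$. For a cover $\mu\lessdot\nu$ we have $\mu-\nu=c\beta$, with $\beta$ a positive real root and $c$ a positive integer. We call $c=\deg(\mu,\nu)$ the **degree** of the cover. Let $\Gamma(D)$ be the interval $[\lambda,\lambda_\ell]$ together with these degrees.

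**Definition.** Let $\tilde D=(\tilde A,\tilde\lambda,(a_1,\dots,a_\ell))$ be another datum. A **folding** $\pi:\tilde D\to D$ is a map $\tilde S_\ell\to S_\ell$ with $\pi(a_k)=i_k$ such that, for every $k$, the set $I_k=\tilde S_k\cap\pi^{-1}(i_k)$ satisfies:

- **(F1)** $\lambda(i_k)=\sum_{b\in I_k}\tilde\lambda(b)$, and $A_{i_k,\pi c}=\sum_{b\in I_k}\tilde A_{bc}$ for all $c\in\tilde S_k$;
- **(F2)** $\tilde\lambda_k(b)=0$ for all $b\in I_k\setminus\{a_k\}$.

We then call $\tilde D$ an **unfolding** of $D$. A folding need not come from a diagram automorphism.

Two data are **Cartan equivalent** if, for suitable choices of reduced words, there is a bijective folding between them. For standard data this is the notion of [RS] and [Ch]. A datum is **unfolded** if every folding onto it is bijective.

### New results

**Theorem 1.** For data $D,D'$ the following are equivalent.

(a) $(X(D),L(D))\cong(X(D'),L(D'))$.

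(b) There is a degree-preserving poset isomorphism $\Gamma(D)\to\Gamma(D')$.

(c) For a suitable choice of the reduced word of $D'$, the data $D$ and $D'$ have a common unfolding.

If $D$ and $D'$ are standard, these are also equivalent to:

(d) $X(D)\cong X(D')$ as algebraic varieties.

(e) There is a graded ring isomorphism $H^*(X(D),\mathbb Z)\cong H^*(X(D'),\mathbb Z)$ preserving Schubert bases.

**Theorem 2 (normal form).**

(a) Every datum has an unfolding that is unfolded. Its rank is at most twice the original rank, and it is standard if the original datum is.

(b) Two unfolded data satisfy the conditions of Theorem 1 if and only if they are Cartan equivalent.

(c) $D$ is unfolded unless there are $s,t\in S_\ell$ with $\lambda(t)=0$, $A_{ts}=-1$ and $A_{st}\le-2$.

In particular, Cartan equivalence classifies the Schubert varieties in all partial flag varieties with symmetric Cartan matrix, including types $A$, $D$, $E$. This proves Chen's conjecture in simply-laced types. Section 7 shows that it fails in general.

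### Method

The key idea comes from Newton [Ne], who reconstructs a Coxeter diagram from the whole poset $W^J$. He finds a copy of the diagram inside the poset, made of *simple chainlike* elements. He then separates these from impostors by studying *semi-chainlike* elements, those covering only one element.

We apply this idea to a single interval with degrees. The simple chainlike elements serve as test points for affine functions on the interval (Section 6), and a result on semi-chainlike elements controls the ambiguity (Section 5). We do not use Newton's classification theorem itself.

## 2. Standard facts

**Bruhat order** [BB, Chapter 2]. The poset $W\lambda$ is graded and has the subword property. Its covers are covers in $W$ between minimal representatives. The weight $s\mu$ covers $\mu$, equals $\mu$, or is covered by $\mu$, according as $\mu(s)$ is positive, zero or negative. In the last case $s$ is a *descent* of $\mu$. We write $\operatorname{supp}\mu$ for the set of letters in a reduced word of the minimal representative.

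A cover $\mu\lessdot s\mu$ is called an **edge with label $s$**, or an $s$-edge. Its degree is $\mu(s)$.

The maps $\mu\mapsto\max(\mu,s\mu)$ and $\mu\mapsto\min(\mu,s\mu)$ preserve order. Hence $[\lambda,\nu]$ is $s$-stable when $\nu(s)\le0$, and the following holds.

> **Lifting.** Suppose $\mu\lessdot\nu$ is not an $s$-edge, and $\mu(s)>0$ or $\nu(s)<0$. Then $\mu(s)$ and $\nu(s)$ have the same strict sign, and $s\mu\lessdot s\nu$ is a cover of the same degree.

**Geometry** [Ku, Chapters 7, 8, 11]. For $\mu\in W\lambda$, let $V_\mu$ be the Demazure module with extremal weight $\mu$ in the maximal integrable module of highest weight $\lambda$. The Schubert variety $X_\mu$ is the closure of the $B$-orbit of the extremal line in $\mathbb P(V_\mu)$, and $L=\mathcal O(1)$.

- **(G1)** If $\mu(s)\le0$, then $V_\mu$ and $X_\mu$ are stable under the group $SL_2(s)$ attached to $s$.
- **(G2)** If $\mu(s)>0$, then $X_{s\mu}=SL_2(s)X_\mu$ and $V_{s\mu}=\sum_n f_s^nV_\mu$. Moreover $V_{s\mu}^*$ is induced from $V_\mu^*$, from the Borel subgroup of $SL_2(s)$, and restriction to $V_\mu$ is the evaluation map.
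- **(G3)** The $B$-orbits in $X_\nu$ are affine cells. The classes $[X_\mu]$, $\mu\le\nu$, form a basis of integral homology, and
$$c_1(L)\cap[X_\nu]=\sum_{\mu\lessdot\nu}\deg(\mu,\nu)[X_\mu].$$

By [FMSS], every effective cycle on $X_\nu$ is rationally equivalent to a nonnegative integer combination of Schubert subvarieties. So the Schubert classes are the indecomposable effective classes. As observed in [RS], isomorphisms of varieties therefore preserve them.

## 3. Edges are intrinsic

**Lemma 3.** Let $\mu\lessdot s\mu$ and $\nu\lessdot t\nu$ be edges with $\mu\lessdot\nu$, $s\mu\lessdot t\nu$ and $\nu\ne s\mu$. Then $s=t$.

*Proof.* Suppose $s\ne t$, and put $x=s\mu$. Lifting gives $\nu(s)>0$, $x(t)<0$ and $tx\lessdot\nu$. Let $\beta,\gamma$ be the roots of the covers $sx\lessdot\nu$ and $tx\lessdot\nu$. Comparing minimal representatives gives $r_\gamma r_\beta=ts$, where $r_\beta,r_\gamma$ are the reflections.

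The image of $ts-1$ is the plane spanned by $\alpha_s,\alpha_t$, and it lies in the span of $\beta,\gamma$. So $\beta$ lies in this plane, and $r_\beta\in\langle s,t\rangle$. Thus $\mu$ and $\nu$ lie in one $\langle s,t\rangle$-orbit. Since $\nu(s),\nu(t)>0$, the least element of this orbit is $\nu$. This contradicts $\mu<\nu$. ∎

The next proof follows the orbit of two matchings, a technique from [BCM, Ma].

**Lemma 4.** A degree-preserving isomorphism $\Gamma(D)\to\Gamma(D')$ maps edges bijectively to edges.

*Proof.* Identify the two posets, and induct on the rank of the top $x$ of a cover. By symmetry, it suffices to show that a $D'$-edge $q_1=t'x\lessdot x$ is a $D$-edge. Choose a $D$-edge $p_1=sx\lessdot x$. We may assume $p_1\ne q_1$.

Put $p_0=q_0=x$. Define $p_1,p_2,\dots$ by applying $s,t',s,\dots$ in turn, and $q_1,q_2,\dots$ by applying $t',s,t',\dots$. As long as $p_j\neq q_j$, lifting shows that $p_j$ and $q_j$ both cover $p_{j+1}$ and $q_{j+1}$, and that $\deg(p_{j+1},q_j)=\deg(p_j,q_{j-1})$. So there is a least $m\ge2$ with $p_m=q_m=:y$, and
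$$\deg(p_1,x)=\deg(y,q_{m-1}).\tag{1}$$

By induction, the $t'$-edges on these two chains other than the top one are $D$-edges. By Lemma 3 they have a common $D$-label $t$. We have $t\ne s$ because $p_{m-1}\neq q_{m-1}$. Thus the labels $s_1,\dots,s_m$ of the chain $p_m\lessdot\dots\lessdot p_0$ alternate between $s$ and $t$, and $q_{m-1}=s_2y$.

Let $\gamma=s_1\cdots s_{m-1}\alpha_{s_m}$. This is a positive root different from $\alpha_{s_1}$, so $\gamma^\vee=k_1h_{s_1}+k_2h_{s_2}$ with integers $k_1\ge0$ and $k_2\ge1$. Equation (1) says $y(\gamma^\vee)=y(s_2)$. Since $y(s_1),y(s_2)>0$, we get $\gamma=\alpha_{s_2}$. Hence $s_m\cdots s_1=s_{m-1}\cdots s_1s_2$. Applying this to $y$ gives $x=tq_1$. ∎

## 4. Foldings

**Proposition 5.** A folding $\pi:\tilde D\to D$ induces an isomorphism of polarized varieties. The map
$$\pi_*:\ \tilde\lambda-\sum k_c\alpha_c\ \longmapsto\ \lambda-\sum k_c\alpha_{\pi c}$$
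is a degree-preserving isomorphism $\Gamma(\tilde D)\to\Gamma(D)$ sending $c$-edges to $\pi c$-edges.

*Proof.* Write $V_k,X_k$ and $\tilde V_k,\tilde X_k$ for the objects attached to $\lambda_k$ and $\tilde\lambda_k$. We construct linear isomorphisms $\psi_k:\tilde V_k\to V_k$ that

1. transform weights by $\pi_*$;
2. intertwine $\sum_{\pi c=t}e_c$ with $e_t$, for all $t\in S$;
3. map $\tilde X_k$ onto $X_k$.

Note that $e_c$ acts as zero on $\tilde V_k$ if $c\notin\tilde S_k$. The case $k=0$ is trivial.

Let $a=a_k$ and $s=i_k$. By (F1) with $c\in I_k$, the groups $SL_2(b)$, $b\in I_k$, commute. Let $G_1$ be the product of those with $b\ne a$. By (F2) and (G1), $G_1$ preserves $\tilde V_j$ and $\tilde X_j$ for $j=k-1,k$.

Decompose $\tilde V_{k-1}^*=\bigoplus_E E\otimes M_E$ over the irreducible $G_1$-modules $E$. By (G2),
$$\tilde V_k^*=\bigoplus_E E\otimes\operatorname{Ind}M_E .$$
Let $\Delta$ be the diagonal $SL_2$ in $G_1\times SL_2(a)$. The tensor identity $E\otimes\operatorname{Ind}M\cong\operatorname{Ind}(E\otimes M)$ shows that $\tilde V_k^*$ is also induced from $\tilde V_{k-1}^*$ for the group $\Delta$.

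By (F1) and properties 1 and 2, $\psi_{k-1}$ intertwines the Borel subgroups of $\Delta$ and $SL_2(s)$. It therefore extends to an $SL_2$-equivariant isomorphism $\psi_k$. Property 2 for $t=s$ is part of this equivariance. Property 1, and property 2 for $t\ne s$, follow from $V_k=\sum f_s^nV_{k-1}$, because raising and lowering operators with different indices commute. Property 3 follows from $\tilde X_k=SL_2(a)\tilde X_{k-1}=\Delta\tilde X_{k-1}$.

Identify the two varieties by $\psi_\ell$. By properties 1 and 2, the image of $B$ in $PGL(V_\ell)$ lies in the image of $\tilde B$. For both groups the number of orbits is the Euler characteristic, so the orbits coincide. The claims about $\pi_*$ now follow from property 1 and (G3). ∎

Distinct letters $b,c$ are *adjacent*, or *neighbours*, if their Cartan entries are nonzero. For a letter $c$ of a datum, let $f(c)$ and $l(c)$ be its first and last positions in the word. An **earlier neighbour** of $c$ is a neighbour $d$ with $f(d)<f(c)$.

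If $\lambda(c)=0$, then $c$ has an earlier neighbour, since $m_{f(c)}>0$. In that case its **parent** $p(c)$ is the neighbour with least $f$. Letters with $\lambda(c)>0$ have no parent. Iterating $p$ gives the *ancestors* of $c$. The parent is the only ancestor adjacent to $c$.

**Lemma 6.** Let $b,d$ be adjacent letters of a datum, with $f(b)<f(d)\le k$. Suppose that $\lambda_k(b)=0$ and that $b$ does not occur in positions $f(d),\dots,k$. Then:

- $A_{bd}=A_{db}=-1$ and $\lambda(d)=0$;
- $b$ is the only earlier neighbour of $d$;
- $d$ is the only neighbour of $b$ occurring in positions $f(b),\dots,k$.

We write $b\to_k d$ for these conclusions.

*Proof.* Let $j$ be the last position of $b$ up to $k$. Then
$$m_j=\sum_{j<q\le k}n_{b,i_q}m_q\ \ge\ n_{bd}\,m_{f(d)},\qquad m_{f(d)}=\lambda(d)+\sum_{q<f(d)}n_{d,i_q}m_q\ \ge\ n_{db}\,m_j .$$
So $n_{bd}=n_{db}=1$, and both inequalities are equalities. This gives $j=f(b)$ and all the claims. ∎

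**Lemma 7.** The fibres of a folding $\pi:\tilde D\to D$ have at most two elements. Suppose $\{b,c\}$ is a fibre with $f(b)<f(c)=k$. Then $\tilde\lambda(c)=0$, and there is a letter $d'$ with $b\to_kd'$ such that every earlier neighbour $d$ of $c$ satisfies $\pi d=\pi d'$ and $f(d)\ge f(d')$. Moreover, $b$ is an ancestor of $c$.

*Proof.* Let $k=f(c)$ and $t=\pi c$, and let $b$ be any earlier letter in the same fibre. Assume the lemma for the first $k-1$ positions.

Let $k_0<k$ be the last position with $i_{k_0}=t$, so that $I_k=I_{k_0}\cup\{c\}$. Comparing (F1) at $k_0$ and $k$ shows that $\tilde\lambda(c)=0$ and that $c$ has no neighbour in $\tilde S_{k_0}$. Let $d$ be any earlier neighbour of $c$, and put $j=f(d)$. Then $k_0<j<k$.

By (F1), $A_{t,\pi d}\ne0$, and hence $A_{\pi d,t}\ne0$. So (F1) at $j$ gives a neighbour $d'$ of $b$ with $\pi d'=\pi d$ and $f(d')\le j$. Take $d'=d$ if possible.

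Suppose that $b$ occurs between positions $f(d')$ and $k$. It then occurs between $f(d')$ and $j$. So $d'\ne d$, and $d$ is not adjacent to $b$. Induction for $\{d',d\}$ gives $d'\to_jb$, and an earlier neighbour $b_2$ of $d$ with $\pi b_2=t$ and $f(b_2)>f(b)$. Then $I_{k_0}=\{b,b_2\}$, and $b_2$ is not adjacent to $d'$. Now (F1) at $k_0$, in column $d'$, gives $A_{t,\pi d}=-1$. But (F1) at $k$, in column $d$, gives $A_{t,\pi d}\le-2$. This is a contradiction.

Hence (F2) and Lemma 6 give $b\to_kd'$. This relation determines $d'$ independently of $d$. The parent of $c$ is either $d'$ or, by induction, a descendant of $d'$. As $p(d')=b$, the letter $b$ is an ancestor of $c$.

Finally, suppose $I_{k_0}=\{b_1,b_2\}$ with $f(b_1)<f(b_2)$. We have shown that $b_i\to_kd_i$ for letters $d_1,d_2\in\tilde S_{k-1}$ in the fibre of $d$, and these are distinct. By induction, $b_2$ has an earlier neighbour in that fibre. It must be $d_1$, since $f(d_2)>f(b_2)$. Now (F1) at $f(d_2)$ gives $A_{\pi d,t}=-1$ in column $b_1$ and $A_{\pi d,t}\le-2$ in column $b_2$. So $|I_{k_0}|=1$. ∎

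## 5. Semi-chainlike elements

For $\mu\in W\lambda$, put
$$\mathcal B(\mu)=\{b\in\operatorname{supp}\mu:\ \mu(b)>0,\ \text{and }\nu(b)\le0\text{ for all }\nu\lessdot\mu\}.$$
By lifting, these are the letters $b\in\operatorname{supp}\mu$ such that $b\mu$ covers $\mu$ and nothing else.

**Proposition 8.** We have $|\mathcal B(\mu)|\le2$. If $\mathcal B(\mu)$ has two elements $b,b'$, then $\mu(b)\ne\mu(b')$.

The *bond* between adjacent letters $s,t$ is *simple* if $n_{st}n_{ts}=1$, and *multiple* otherwise. A connected diagram of finite type is a tree with vertex degrees at most 3. It has at most one branch vertex or multiple bond in total.

For $K\subseteq S$, call $\rho\in W\lambda$ a **source at** $t\in K$ if $\rho(t)>0$ and $\rho\le0$ on $K\setminus\{t\}$.

**Lemma 9.** Let $K$ be connected and not of finite type.

(a) If $\rho_1,\rho_2\in W\lambda$ and $\rho_1+\rho_2\le0$ on $K$, then both vanish on $K$.

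(b) There are no $\rho\in W\lambda$ and distinct $t_1,t_2\in K$ such that $t_i\rho$ is a source at $t_i$ for $i=1,2$.

(c) Let $\rho$ be a source at $t$, and let $t'\in K$ be a neighbour of $t$ with $(t\rho)(t')\le0$. Then $t'\rho$ is a source at $t'$, and $t'$ is the only such neighbour. The vertex $t$ together with the component of $K\setminus\{t\}$ containing $t'$ forms a path with simple bonds and end $t$.

*Proof.* (a) By [Ka, Theorem 4.3], there is $h=\sum_{t\in K}k_th_t$ with all $k_t>0$ and $\alpha_t(h)\le0$ for all $t\in K$. Let $\rho_0$ be the least element of the orbit $W_K\rho$. Then $\rho(h)\ge\rho_0(h)\ge0$. The last inequality is strict unless $\rho$ vanishes on $K$.

(b) The sum $t_1\rho+t_2\rho$ would be $\le0$ on $K$, contradicting (a).

(c) We have $\rho(t')\le-n_{t't}\rho(t)<0$, so
$$(t'\rho)(t)\le(1-n_{tt'}n_{t't})\rho(t)\le0.$$
Thus $t'\rho<\rho$ is a source at $t'$, and uniqueness follows from (b). If the bond were multiple, $\rho+t'\rho$ would contradict (a).

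Every neighbour of $t'$ other than $t$ satisfies the hypothesis of (c) for the source $t'\rho$. So there is at most one, and we can iterate. The sources decrease in Bruhat order, so the process ends at a leaf. ∎

We also use the following observation, which follows from $|\nu(t)|<n_{td}\nu(d)\le n_{td}n_{dt}|\nu(t)|$.

> $(*)$ If $\nu(t)<0<\nu(d)$, $(d\nu)(t)>0$ and $(t\nu)(d)\le0$, then $t$ and $d$ are joined by a multiple bond.

*Proof of Proposition 8.* We may assume $\mu\ne\lambda$. Fix a descent $c_1$ of $\mu$ and put $\mu_1=c_1\mu$. Every $b\in\mathcal B(\mu)$ has $\mu_1(b)\le0<\mu(b)$, so it is adjacent to $c_1$.

Suppose $\mu_1(b)<0$. Then $(b\mu_1)(c_1)\le0$, since otherwise lifting gives $c_1b\mu_1\lessdot\mu$ with positive $b$-coordinate. By $(*)$, the bond between $b$ and $c_1$ is multiple. By Lemma 9(b) for $K=\{b,b',c_1\}$, this cannot happen for two elements $b,b'\in\mathcal B(\mu)$.

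It therefore suffices to exclude distinct $b,b'\in\mathcal B(\mu)$ with $\mu_1(b)=0$ in two cases:

- **Case I:** $\mu_1(b')=0$.
- **Case II:** $\mu_1(b')<0$ and $\mu(b)=\mu(b')$.

*Preparation for Case II.* Put $c_2=b'$, $\mu_2=c_2\mu_1$ and $x=\mu_1(c_1)$. We claim that $\mu_2(c_1)=0$.

The integer $x$ divides $\mu(b)=\mu(b')$. Hence it divides $\mu_1(b')$ and $\mu_2(c_1)$. If $\mu_2(c_1)\ne0$, then $\mu_2(c_1)\le-x$, so $\mu_1+\mu_2\le0$ on $\{b,c_1,c_2\}$. By Lemma 9(a) this diagram has finite type, so $n_{c_1c_2}n_{c_2c_1}=2$. The inequalities $x\le|\mu_1(c_2)|<n_{c_2c_1}x$ then force $n_{c_1c_2}=1$ and $\mu_1(c_2)=-x$. So $\mu_2(c_1)=0$ after all.

Also, $b$ and $c_2$ are not adjacent, for otherwise the source $\mu_2$ on the triangle $\{b,c_1,c_2\}$ contradicts Lemma 9(c). Hence $\mu_2(b)=0$.

*A maximal stem.* Extend $(c_1)$ in Case I, or $(c_1,c_2)$ in Case II, by new letters to a longest sequence $c_1,\dots,c_r$ with the following properties, where $L=\{b,b',c_1,\dots,c_r\}$:

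- $\mu_j:=c_j\mu_{j-1}<\mu_{j-1}$ for all $j$, where $\mu_0=\mu$;
- each added $c_j$ has $c_{j-1}$ as its only neighbour in $\{b,b',c_1,\dots,c_{j-1}\}$;
- $\mu_r$ vanishes on $L\setminus\{c_r\}$.

We record an obstruction.

> $(\dagger)$ Let $1\le j\le r$, and let $\rho\lessdot\mu_j$ satisfy $\rho(c_j)>0$ and $\rho(c_i)=0$ for all $i<j$. Then $\rho(b)\ne0$. In Case I also $\rho(b')\neq0$, and in Case II we have $j=1$.

Indeed, repeated lifting gives $c_1\cdots c_j\rho\lessdot\mu$. This element has positive $b$-coordinate if $\rho(b)=0$, and likewise for $b'$ in Case I. In Case II with $j\ge2$, its $c_2$-coordinate is a positive multiple of $n_{c_1c_2}n_{c_2c_1}-1>0$. Each possibility contradicts $b,b'\in\mathcal B(\mu)$.

Since $b\in\operatorname{supp}\mu$, we have $\mu_r\ne\lambda$. So $\mu_r$ has a descent $d$, and $d\notin L$. Put
$$c=c_r,\qquad \nu=d\mu_r,\qquad K=L\cup\{d\}.$$
Note that $\nu\le0$ on $L\setminus\{c\}$. We derive a contradiction for each sign of $\nu(c)$.

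**Suppose $\nu(c)\le0$.** Then $d$ is adjacent to $c$, and $\nu$ is a source at $d$. A second neighbour $t\in L$ of $d$ would lie on a cycle through $d$ and satisfy $(d\nu)(t)=0$, contradicting Lemma 9(c). So $\nu$ vanishes on $L\setminus\{c\}$. Maximality of $r$ gives $\nu(c)<0$.

If $(c\nu)(d)>0$, then lifting twice gives $\rho=cdc\nu\lessdot\mu_{r-1}$, with
$$\rho(t)=n_{tc}\,n_{cd}\,(c\nu)(d)\qquad(t\in L\setminus\{c\}).$$
For $r=1$ this contradicts $b\in\mathcal B(\mu)$, and for $r\ge2$ it contradicts $(\dagger)$.

Thus $c\nu$ is a source at $c$. By $(*)$ the bond between $c$ and $d$ is multiple. So $K$ is not of finite type: it also has the branch vertex $c_1$ in Case I, and a second multiple bond in Case II. Lemma 9(c) applies to every neighbour of $c$ in $L$. It shows that $L$ is a path with simple bonds and end $c$. This is false in both cases.

**Suppose $\nu(c)>0$.** Then $c\nu\lessdot\mu_{r-1}$. We claim that
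$$(c\nu)(t)\le0\quad\text{for every neighbour }t\in L\text{ of }c.\tag{2}$$
For $r=1$ this holds by the definition of $\mathcal B(\mu)$.

Let $r\ge2$. If $d$ has a neighbour in $L\setminus\{c\}$, then $K\setminus\{c\}$ is connected, and it has finite type by Lemma 9(a) applied to $\mu_r$. So $d$ has at most one neighbour in $L\setminus\{c\}$, and none among $c_1,\dots,c_{r-2}$. By $(\dagger)$ for $\rho=\nu$, the letter $d$ must be adjacent to $c_{r-1}$. Hence $c\nu$ vanishes at $b,c_1,\dots,c_{r-2}$, and $(\dagger)$ for $\rho=c\nu$ gives (2).

For $t$ as in (2), we have
$$n_{td}\,\nu(d)=-\nu(t)\ge n_{tc}\,\nu(c)>0.$$
So $t$ is adjacent to $d$, and $t\nu$ is a source at $t$. If $r=1$, then $K$ contains the cycle $b,c,b',d$, and Lemma 9(b) is contradicted.

Let $r\ge2$ and $t=c_{r-1}$. Then $t$ is a branch vertex of $K$. Either it has degree 4, or $K$ has a second branch vertex or a multiple bond. So $K$ is not of finite type. Lemma 9(c) for the source $\rho=t\nu$ shows that $L\setminus\{c\}$ is a path with simple bonds and end $t$.

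This leaves only Case II with $r=2$, where $b\rho$ is a source at $b$. Put $y=\nu(c)$ and $z=-\nu(t)\ge n_{tc}y$. Since $n_{tc}n_{ct}\ge2$,
$$\rho(c)=y-n_{ct}z<0,\qquad (c\rho)(t)=z+n_{tc}y-n_{tc}n_{ct}z\le0 .$$
So $c\rho$ is a source at $c$, contradicting Lemma 9(b). ∎

## 6. Constructing a common unfolding

Let $\varphi:\Gamma(D)\to\Gamma(D')$ be a degree-preserving isomorphism. By Lemma 4, the image of $\lambda_0\lessdot\dots\lessdot\lambda_\ell$ is a chain of edges. Take its labels $(i'_1,\dots,i'_\ell)$ as the word of $D'$.

**Proposition 10.** There is a datum with word $a_k=(i_k,i'_k)$ for which the two projections $\pi,\pi'$ are foldings onto $D,D'$, and $\varphi\pi_*=\pi'_*$.

*Proof.* We induct on $\ell$, the case $\ell=0$ being trivial. Put
$$s=i_\ell,\quad s'=i'_\ell,\quad a=(s,s'),\quad v=\lambda_{\ell-1},\quad \Gamma=\Gamma(D),\quad\Gamma_v=[\lambda,v].$$
Let $\tilde D$ be the datum given by induction for the first $\ell-1$ positions. Its index set is $R=\{a_1,\dots,a_{\ell-1}\}$. The symbols $f,l,p$ and adjacency in $R$ refer to $\tilde D$.

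We may assume that
$$\tilde A_{bc}\in\{0,-1\}\quad\text{whenever } l(b)<f(c).\tag{3}$$
Indeed, replacing such a nonzero entry by $-1$ does not change the numbers $m_k$. If the entry enters (F1) or (F2), it is already $-1$ by Lemma 6.

Identify $\Gamma$ with $\Gamma(D')$, and $\Gamma_v$ with $\Gamma(\tilde D)$. An element $x$ then has coordinates $x(t)$ for $t\in S$ and for $t\in S'$. If $x\in\Gamma_v$, it also has coordinates $x(b)$ for $b\in R$. Each edge of $\Gamma$ has a label in $S\times S'$, which on $\Gamma_v$ is its $\tilde D$-label.

For a pair $b\in S\times S'$, define a function $g_b$ on $\Gamma$. If $x$ is the bottom of a $b$-edge of $\Gamma$, let $g_b(x)$ be the degree of that edge. If $x$ is the top of one, let $g_b(x)$ be minus the degree. Otherwise let $g_b(x)=0$.

The *slope* of a function $F$ on an edge $y\lessdot x$ is $(F(x)-F(y))/\deg(y,x)$. Call a function on $\Gamma_v$ **affine** if its slope on every edge is an integer depending only on the label in $R$. All coordinate functions are affine.

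**Step 1. Comparing $s$ and $s'$.** Every $x\in\Gamma\setminus\Gamma_v$ is the top of an $a$-edge with bottom in $\Gamma_v$. This holds for $\lambda_\ell$, and it passes down covers outside $\Gamma_v$ by lifting and Lemma 3.

Define the disjoint sets
$$P=\{b\in R\setminus\{a\}:\pi b=s\},\qquad P'=\{b\in R\setminus\{a\}:\pi' b=s'\}.$$
Every $s$-edge or $s'$-edge of $\Gamma$ with label other than $a$ lies in $\Gamma_v$, and its label is in $P\cup P'$. Since $\Gamma$ is stable under $s$ and $s'$,
$$g_a(x)=x(s)-\sum_{b\in P}g_b(x)=x(s')-\sum_{b\in P'}g_b(x).\tag{4}$$
For $b\in P\cup P'$, lifting (for $s$ or $s'$) and Lemma 3 also give:

> **(C)** If $y\lessdot x$ is not a $b$-edge and $g_b(y)>0$, then $g_b(x)>0$.

For $b\in P\cup P'$ and $x\in\Gamma_v$, put $N_b(x)=x(b)-g_b(x)$. If $bx\in\Gamma_v$, then $N_b(x)=0$. Otherwise $N_b(x)=x(b)>0$. By (4), the function
$$F=\sum_{b\in P}N_b-\sum_{b\in P'}N_b$$
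is affine. We will show that every $N_b$ vanishes.

**Step 2. Chainlike elements force $F=0$.** For $c\in R$, define $z_c=c\,z_c^-$, where $z_c^-=z_{p(c)}$ if $c$ has a parent, and $z_c^-=\tilde\lambda$ otherwise. Then $z_c^-\lessdot z_c$ is a $c$-edge, and $z_c\le\tilde\lambda_{f(c)}$ by the subword property. The $z_c$ are simple chainlike elements in the sense of [Ne].

We first show that $N_b(x)=0$ whenever $b\notin\operatorname{supp}x$. The elements of $\Gamma_v$ whose support omits $b$ have a greatest element $y$. It is obtained from $\tilde\lambda$ by applying $\mu\mapsto\max(\mu,a_k\mu)$ for the successive letters $a_k\ne b$, $k<\ell$. A saturated chain from $z_b^-$ to $y$ contains no $b$-edge. So (C) gives $g_b(y)>0$, and $by\in\Gamma_v$. Hence $bx\in\Gamma_v$ for all $x\le y$.

We now show by induction on $f(c)$ that $N_b(z_c)=0$ for all $b\in P\cup P'$. We know that all $N_b(z_c^-)$ vanish. There are four cases.

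- If $b\notin\operatorname{supp}z_c$, we have just proved the claim.
- If $f(c)\le l(b)$, then $z_c$ lies in the $b$-stable interval $[\tilde\lambda,\tilde\lambda_{l(b)}]$, so $N_b(z_c)=0$.
- If $b$ is an ancestor of $c$ other than $p(c)$, then $z_c(b)=z_c^-(b)$. If this number is positive, then $g_b(z_c^-)>0$, and (C) gives $g_b(z_c)>0$. In either case $N_b(z_c)=0$.
- It remains to treat $b=p(c)$ with $l(b)<f(c)$.

In the last case, let $m=\deg(z_b^-,z_b)$ and $n=-\tilde A_{cb}$. Then $\deg(z_c^-,z_c)=nm$, and (3) gives $z_c(b)=(n-1)m$. So $0\le N_b(z_c)<nm$. By the other cases, the slope of $F$ on this edge is $\pm N_b(z_c)/(nm)$. This slope is an integer, so $N_b(z_c)=0$.

Thus $F$ vanishes at $\tilde\lambda$ and has slope zero for every label. Hence $F=0$.

**Step 3. All $N_b$ vanish.** Otherwise, choose $x\in\Gamma_v$ minimal such that some $N_b(x)>0$. Every such $b$ lies in $\operatorname{supp}x$ and has $x(b)>0$.

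Suppose $y\lessdot x$ and $y(b)>0$. Minimality gives $g_b(y)>0$. The cover is not a $b$-edge, since $x(b)>0$. So (C) gives $g_b(x)>0$, contradicting $N_b(x)>0$.

Hence every such $b$ lies in $\mathcal B(x)$, computed for $\tilde A$. By Proposition 8, $F(x)$ is a signed sum of one positive number or of two distinct positive numbers. This contradicts $F=0$.

So $g_b(x)=x(b)$ on $\Gamma_v$ for all $b\in P\cup P'$. The $s$-edge and the $s'$-edge at $v$ both have label $a$, and therefore
$$v(b)=0\qquad(b\in P\cup P').\tag{5}$$

**Step 4. The new row.** By (4), $g_a$ is affine on $\Gamma_v$. Let $-\hat A_{ac}$ be its slope on $c$-edges, and put $\hat\lambda(a)=g_a(\lambda)\ge0$. Then
$$\hat A_{ac}=A_{s,\pi c}-\sum_{b\in P}\tilde A_{bc}=A'_{s',\pi'c}-\sum_{b\in P'}\tilde A_{bc}\qquad(c\in R).\tag{6}$$

For $c\in P\cup P'$ we have $\hat A_{ac}=0$, because $g_a$ vanishes at both ends of a $c$-edge.

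For every other $c\ne a$ we have $\hat A_{ac}\le0$. To see this, let $y\lessdot x$ be a $c$-edge. If $g_a(y)>0$ or $g_a(x)<0$, then both $x$ and $y$ lie on $a$-edges, by lifting and Lemma 3. In that case $g_a(y)=y(s)\le x(s)=g_a(x)$. Otherwise $g_a(y)\le0\le g_a(x)$.

If $a\notin R$, adjoin $a$ to the index set with row (6) and $\hat A_{aa}=2$. Put $\hat A_{ca}=-1$ if $\hat A_{ac}<0$, and $\hat A_{ca}=0$ if $\hat A_{ac}=0$. This gives a generalized Cartan matrix $\hat A$.

If $a\in R$, obtain $\hat A$ from $\tilde A$ by replacing row $a$ with (6). In both cases put $\hat\lambda(c)=\tilde\lambda(c)$ for $c\ne a$.

**Step 5. Consistency when $a\in R$.** Put $y=\tilde\lambda_{l(a)}$. The interval below $y$ is stable under both $a$ and $s$, so $g_a(x)=x(a)$ on it. Hence $\hat\lambda(a)=\tilde\lambda(a)$, and $\hat A_{ac}=\tilde A_{ac}$ whenever $f(c)\le l(a)$.

Let $f(c)>l(a)$. We check three things.

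*(i) If $a$ and $c$ are adjacent, then $\hat A_{ac}\ne0$.* We have $y(c)\ge-y(a)>0$ and $cy\in\Gamma_v$. So $(cy)(a)\ge0$, and $g_a(cy)\ge0>g_a(y)$.

*(ii) If they are not adjacent, then $\hat A_{ac}=0$.* Suppose $\hat A_{ac}<0$. By (6), $A_{s,\pi c}<0$, so $A_{\pi c,s}<0$. Condition (F1) at $f(c)$ gives a neighbour $c'$ of $a$ with $\pi c'=\pi c$ and $f(c')<f(c)$. In the same way we get a neighbour $c''$ of $a$ with $\pi'c''=\pi'c$ and $f(c'')<f(c)$. We have $c'\ne c''$, since a letter is determined by its two projections.

By Lemma 7, both are ancestors of $c$. By symmetry, assume that $c'$ is an ancestor of $c''$. Then $f(a)\ge f(p(c''))\ge f(c')$. So $a$ is a neighbour of $c'$ occurring between $f(c')$ and $f(c)$, and Lemma 7 gives $c'\to_{f(c)}a$.

By the same lemma, $d=p(c)$ satisfies $\pi d=s$ and $f(d)\ge f(a)$. Also $d\ne a$, since $a$ is not adjacent to $c$. Thus $P=\{d\}$. Condition (F1) at $f(a)$ gives $A_{s,\pi c}=\tilde A_{ac'}=-1$. Now (6) gives $\hat A_{ac}=-1-\tilde A_{dc}\ge0$, a contradiction.

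By (i) and (ii), $\hat A$ is a generalized Cartan matrix.

*(iii) If $\tilde A_{ac}$ enters (F1) or (F2) at a step $k<\ell$, it is unchanged.* Say this happens for $\pi$. Then $f(c)\le k$ and $a\in I_k\setminus\{a_k\}$. By Lemma 7, $I_k=\{a\}\cup P$. So (F1) and (6) give $\hat A_{ac}=\tilde A_{ac}$.

**Step 6. Conclusion.** Let $\hat D=(\hat A,\hat\lambda,(a_1,\dots,a_{\ell-1},a))$. The numbers $m_k$ and the folding conditions for $k<\ell$ are unchanged. Comparing values at $\lambda$ and slopes gives $\hat\lambda_{\ell-1}(a)=g_a(v)>0$. So $\hat D$ is a datum.

At step $\ell$, condition (F1) for $\pi$ and $\pi'$ follows from (4), (6) and the equalities $\hat A_{ba}=0$ for $b\in P\cup P'$. These equalities and (5) give (F2).

The identity $\varphi\pi_*=\pi'_*$ holds below $\hat\lambda_{\ell-1}$ by induction, since the identity of $R$ is a folding from $\tilde D$ to the truncation of $\hat D$. Every other element is the top of an $a$-edge with bottom in that interval. For these, the identity follows from Step 1. ∎

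## 7. Proofs of the theorems, and examples

*Proof of Theorem 1.* Isomorphisms preserve Schubert classes. This gives (d)⇒(e), and with (G3) it gives (a)⇒(b). Proposition 10 gives (b)⇒(c), and Proposition 5 gives (c)⇒(a). The implication (a)⇒(d) is trivial. For a standard datum, $c_1(L)$ is the sum of the Schubert classes in $H^2$, so (G3) gives (e)⇒(b). ∎

The proof also shows that every degree-preserving isomorphism of intervals is induced by an isomorphism of varieties.

*Proof of Theorem 2.* (a) Among the data $E$ with $\Gamma(E)\cong\Gamma(D)$, choose one of maximal rank; all ranks are at most $\ell$. A common unfolding of $D$ and $E$ also has maximal rank, so it is unfolded. The bound on the rank follows from Lemma 7, and standardness from (F1).

(b) If $D$ and $D'$ are unfolded, both foldings from a common unfolding are bijective. Then $\pi'\pi^{-1}$ is a Cartan equivalence. The converse is Proposition 5.

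(c) For a non-bijective folding onto $D$, choose a fibre $\{b,c\}$ with $f(b)<f(c)$ and $f(c)$ minimal. By Lemma 7 and minimality, $d=p(c)$ satisfies $b\to_{f(c)}d$. Put $s=\pi b$ and $t=\pi d$. Condition (F1) at $f(d)$ gives $\lambda(t)=0$ and $A_{ts}=-1$. Condition (F1) at $f(c)$ gives $A_{st}\le-2$. ∎

The normal form is computable. By (F1), a datum has only finitely many unfoldings satisfying (3), up to renaming letters and discarding unused ones. Any one of largest rank is unfolded.

**Example: Chen's conjecture.** For $m\ge2$, let $D_m$ have $A_{21}=-1$, $A_{12}=-m$, fundamental weight $\lambda=\omega_1$ and word $(1,2,1)$. Let $E_m$ have $\lambda=\omega_1$ and word $(1,2,3)$, on the path $1-2-3$ with all nonzero off-diagonal entries equal to $-1$ except $A_{32}=1-m$. Identifying $3$ with $1$ is a folding $E_m\to D_m$. For $m=2$ this is the example $\mathbb P^3$ of [RS].

The products $D_2\times E_3$ and $E_2\times D_3$ have finite type and rank 5. They have the common unfolding $E_2\times E_3$, so their varieties are isomorphic. They are not Cartan equivalent, because the row of the repeated letter contains $-2$ in one and $-3$ in the other. So [Ch, Conjecture 1.5], which is stated for reductive groups, fails in general. This counterexample uses disconnected diagrams.

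**Example: threefolds.** There are exactly 37 Schubert threefolds of finite type, up to isomorphism.

A standard datum of length 3 with distinct letters is unfolded. Its Cartan class is a directed forest with an arrow $t\to s$ labelled $n_{st}$ for each earlier neighbour $t$ of $s$. It also records a choice of $\lambda(s)\in\{0,1\}$ at each vertex with an incoming arrow. In finite type, a lone arrow has label 1, 2 or 3, and two arrows have labels $\{1,1\}$ or $\{1,2\}$. The counts are:

| Shape | no arrow | one arrow | $\bullet\to\bullet\to\bullet$ | $\bullet\leftarrow\bullet\to\bullet$ | $\bullet\to\bullet\leftarrow\bullet$ |
|---|---|---|---|---|---|
| Classes | 1 | 6 | 12 | 7 | 4 |

The word $(1,2,1)$ gives five classes with $\lambda(2)=1$ and four with $\lambda(2)=0$. Of these nine, $D_2$ and $D_3$ unfold to data already counted, and the other seven are unfolded by Theorem 2(c). The total is $30+7=37$. This disagrees with the upper bound 34 stated in [Ch, Theorem 1.7].

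## References

- [BB] A. Björner, F. Brenti, *Combinatorics of Coxeter Groups*, Springer, 2005.
- [BCM] F. Brenti, F. Caselli, M. Marietti, Special matchings and Kazhdan–Lusztig polynomials, *Adv. Math.* 202 (2006).
- [Ch] Y. Chen, On the classification of Schubert varieties in partial flag varieties, arXiv:2412.02150.
- [CLX] L. Chen, Y. Lai, Z. Xu, The isomorphism problem for (co)adjoint Schubert varieties, *Sém. Lothar. Combin.* 93B.152 (2025).
- [DMR] M. Develin, J. Martin, V. Reiner, Classification of Ding's Schubert varieties: finer rook equivalence, *Canad. J. Math.* 59 (2007).
- [FMSS] W. Fulton, R. MacPherson, F. Sottile, B. Sturmfels, Intersection theory on spherical varieties, *J. Algebraic Geom.* 4 (1995).
- [Ka] V. Kac, *Infinite Dimensional Lie Algebras*, 3rd ed., Cambridge University Press, 1990.
- [Ku] S. Kumar, *Kac–Moody Groups, their Flag Varieties and Representation Theory*, Birkhäuser, 2002.
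- [Ma] M. Marietti, Kazhdan–Lusztig $R$-polynomials for pircons, arXiv:1907.00858.
- [Ne] J. Newton, Classifying quotients on Coxeter groups by isomorphism in Bruhat order, arXiv preprint, 2023.
- [RS] E. Richmond, W. Slofstra, The isomorphism problem for Schubert varieties, arXiv:2103.08114.
- [RTX] E. Richmond, M. Țarigradschi, W. Xu, The isomorphism problem for cominuscule Schubert varieties, arXiv:2302.11642.
- [TX] M. Țarigradschi, W. Xu, The isomorphism problem for Grassmannian Schubert varieties, arXiv:2205.12814.
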